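# Plane Waves with Hidden Symmetries

Claude

*Autonomous unpublished manuscript*

**Abstract**

Prompted by the Blau–O'Loughlin classification of homogeneous plane waves (HPWs), which rests on solving the Killing equation at rank one, we determine the Killing tensors of every rank of every plane wave, in any dimension. Conserved charges beyond a universal set exist precisely when a certain submanifold, built from the solutions of the oscillator equation, lies on an algebraic hypersurface. The HPWs correspond to quadrics. For analytic profiles we identify the algebra of Killing tensors with a symbolic Rees algebra, or with a weighted variant of one, and we reduce the existence of further charges on an HPW to a resonance condition. As applications, we obtain four-dimensional Lorentzian vacuum metrics with irreducible Killing tensors of any prescribed rank, and we show that the Ozsváth–Schücking anti-Mach metric has one of rank five. In every dimension $d\geq5$ we find symmetric plane waves, and also vacuum HPWs, whose algebra of Killing tensors is not finitely generated.

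**Contents**

1. Introduction
2. Classification of the Killing Tensors of Plane Waves
3. Hidden Symmetries of Homogeneous Plane Waves
4. Vacuum Metrics and Killing Tensors of Arbitrarily High Rank
5. Concluding Comments

A. Three Auxiliary Arguments

## 1 Introduction

Plane waves owe their place in relativity and string theory largely to their conserved quantities. In $d=n+2$ dimensions they have the form

$$ds^2=2\,du\,dv+x\cdot A(u)x\;du^2+dx^2,\qquad x\in\mathbb R^n, \tag{1.1}$$

with a symmetric matrix $A(u)$, the profile. There is always a Heisenberg algebra of Killing vectors tangent to the hypersurfaces of constant $u$. Blau and O'Loughlin [1] found all profiles which admit a further Killing vector $X$ with a $u$-component. These homogeneous plane waves (HPWs) form a *regular* and a *singular* family,

$$A(u)=e^{uf}A_0e^{-uf},\qquad u\in\mathbb R, \tag{1.2}$$

$$A(u)=u^{-2}e^{f\log u}A_0e^{-f\log u},\qquad u>0, \tag{1.3}$$

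where $A_0$ is symmetric, $f$ is antisymmetric, and both are constant. This classification led to solvable string models [2]. It has since been placed in the wider settings of homogeneous pp-waves [3] and conformally homogeneous spaces [4].

A Killing vector gives a charge linear in the momenta. Charges of higher degree correspond to Killing tensors, or hidden symmetries, and for plane waves the existing results concern low ranks in four dimensions. Keane and Tupper [5] studied rank two, and observed that every plane wave carries a quadratic Killing tensor of Koutras type [6]. Kruglikov and Steneker [7] reached ranks three and four for generic conformally flat waves. The closest work to ours is that of Gregorovič and Zalabová [8], who classified the rank two Killing tensors of four-dimensional HPWs with the help of computer algebra.

The first purpose of this paper is to remove the restrictions on rank, dimension and profile simultaneously. Let $V$ be the space of solutions of $b''=Ab$, and define the *front* of the wave to be the $n$-dimensional manifold

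$$\Lambda=\{(u,b):\ b\in V,\ b(u)=0,\ |b'(u)|=1\}\subset\mathbb R\times V. \tag{1.4}$$

In section 2 we express all Killing tensors in terms of the polynomial equations satisfied by $\Lambda$. In particular, charges other than polynomials in the Heisenberg charges, the metric and the Koutras tensor exist if and only if $\Lambda$ lies on an algebraic hypersurface. The waves (1.2) and (1.3) are those for which this hypersurface can be taken to be a quadric $E(b)=1$ or $E(b)=u$.

The second purpose is to work out what this implies for the HPWs themselves. In section 3 we count the equations of their fronts in terms of rational relations among the characteristic exponents. In section 4 we draw two consequences.

* For every $r\geq2$ there is a four-dimensional vacuum HPW with an irreducible Killing tensor of rank $r$. The geodesically complete anti-Mach vacuum metric [9] has one of rank five. In all these cases we find the entire algebra of Killing tensors.
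* In every dimension $d\geq5$ there are symmetric (Cahen–Wallach) plane waves, and vacuum HPWs, whose algebra of Killing tensors is not finitely generated. The constant profile $A=-\mathrm{diag}(7^2,15^2,26^2)$ is an example.

Lorentzian metrics with irreducible Killing tensors of ranks three and four were constructed in [10], but they are not Ricci-flat. The question of vacuum examples was taken up in [11], where the solutions found have two time directions. We know of no earlier four-dimensional Lorentzian vacuum example of rank above two, and of no earlier metric whose algebra of Killing tensors was shown not to be finitely generated. The latter property contrasts with the recent results for Riemannian symmetric spaces [12, 13].

Two ingredients come from elsewhere. That commensurate oscillators have additional polynomial integrals is classical [14], and lifting mechanical integrals to Killing tensors is the method of [10]. The failure of finite generation is deduced from theorems on monomial curves due to Goto, Nishida and Watanabe [15] and González and Karu [16], which we state in section 4.4. Three self-contained technical steps are collected in the Appendix.

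## 2 Classification of the Killing Tensors of Plane Waves

The methods of [5, 7, 8] treat one rank at a time, and the systems to be solved grow quickly with the rank. We proceed differently. Geodesics with non-zero lightcone momentum have an evident complete set of constants of motion, and we ask which combinations of these remain regular when the lightcone momentum vanishes.

### 2.1 Preliminary Considerations

We take $A$ to be smooth on an open interval $I$, with $(v,x)\in\mathbb R^{n+1}$. The momenta conjugate to $(u,v,x)$ are written $(p_u,Z,p)$. A Killing tensor of rank $r$ is the same thing as a smooth constant of geodesic motion which is a homogeneous polynomial of degree $r$ in the momenta. These span a graded algebra $\mathcal K$, which is finite-dimensional in each rank [17]. A Killing tensor is *irreducible* if it is not a polynomial in the metric and Killing tensors of lower rank.

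The metric itself gives the charge

$$H=2Zp_u-Z^2\,x\cdot Ax+p^2, \tag{2.1}$$

and along the flow of $H/2$ one has

$$\dot u=Z,\quad \dot v=p_u-Z\,x\cdot Ax,\quad \dot x=p,\quad \dot p=Z^2Ax,\quad \dot Z=0. \tag{2.2}$$

The $2n$-dimensional space $V$ carries the symplectic form $\omega(q,b)=q'\cdot b-q\cdot b'$. To a point of phase space we assign the solution $q\in V$ with

$$q(u)=Zx,\qquad q'(u)=p. \tag{2.3}$$

By (2.2), $q$ is conserved. Its components are the Heisenberg charges

$$Q(b)=\omega(q,b)=b\cdot p-Z\,b'\cdot x,\qquad b\in V. \tag{2.4}$$

It also follows from (2.2) that the rate of change of $2vZ+x\cdot p$ is $H$. Hence

$$C=uH-Z(2vZ+x\cdot p) \tag{2.5}$$

is conserved. This is the Koutras tensor.

Let $W=V\times\mathbb R^2$ be the space with coordinates $(q,H,C)$. Let $R$ be its ring of polynomials, graded by $\deg q=1$ and $\deg H=\deg C=2$. For each fixed $u$, the functions

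$$p=q'(u),\quad y=q(u),\quad \mu=H-p^2+y\cdot A(u)y,\quad \nu=uH-C-y\cdot p \tag{2.6}$$

form another system of polynomial coordinates on $W$, with polynomial inverse. At a phase space point with this value of $u$,

$$y=Zx,\qquad \mu=2Zp_u,\qquad \nu=2Z^2v. \tag{2.7}$$

Thus $(u,Z,q,H,C)$ are global coordinates on the region $Z\neq0$ of phase space, and in these coordinates the geodesic vector field is $Z\partial_u$. In particular $Z,q,H,C$ are algebraically independent. We regard elements of $R[Z]$ as functions on phase space and call them the *universal charges*.

### 2.2 Basic Examples

1. For a regular HPW the extra charge is $X=p_u+p\cdot fx$, and for a singular one it is $X=up_u-vZ+p\cdot fx$ [1]. From (2.6) and (2.7) we find, respectively,

$$2ZX=H-E(q),\qquad E=q'^2-q\cdot Aq-2q'\cdot fq, \tag{2.8}$$

$$2ZX=C-E(q),\qquad E=u(q'^2-q\cdot Aq)-q\cdot q'-2q'\cdot fq. \tag{2.9}$$

   In both cases $E$ is independent of the value of $u$ at which it is evaluated, so it is a quadratic form on $V$.

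2. By a *rotation* of the wave we mean a non-zero constant antisymmetric matrix $\Omega$ commuting with every $A(u)$. Its charge is $p\cdot\Omega x=(q'\cdot\Omega q)/Z$, again a quadratic form on $V$ divided by $Z$.

3. For $A=\mathrm{diag}(r^2,1)$ with $r$ a positive integer, the expression
$$(p_1-rZx_1)(p_2+Zx_2)^r-(p_1+rZx_1)(p_2-Zx_2)^r$$
   is a polynomial in the charges (2.4). It vanishes at $Z=0$, and dividing it by $Z$ gives a Killing tensor of rank $r$.

In each example a universal charge happens to be divisible by $Z$. We now show that new Killing tensors can arise in no other way.

### 2.3 Analysis of the Killing Tensor Equations

Let $K$ be a Killing tensor and fix $u_0\in I$. The metric has the homothety $(v,x)\to(t^2v,tx)$, and this forces the components of $K$ at $u=u_0$ to be polynomials in $(v,x)$ (Appendix A.1). Eliminating $x,p_u,v$ by (2.7), we obtain a finite sum

$$K=\sum_{k\in\mathbb Z}Z^{-k}F_k,\qquad F_k\in R, \tag{2.10}$$

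valid for $u=u_0$ and $Z\neq0$. In the coordinates $(u,Z,q,H,C)$ both sides are independent of $u$. Therefore (2.10) holds wherever $Z\neq0$.

The singularities of different terms cannot cancel. To see this, consider the diffeomorphism of phase space

$$(u,v,x,p_u,Z,p)\to(u,t^2v,tx,tp_u,Z/t,p),\qquad t>0.$$

It fixes $q,H,C$, and so turns $K$ into $\sum t^kZ^{-k}F_k$. This function is smooth across $Z=0$ for every $t$. Taking linear combinations for several values of $t$, we see that each $Z^{-k}F_k$ is smooth.

An element of $R$ is a polynomial in $(v,x,p_u,Z,p)$ with coefficients depending on $u$. Let $J_k\subset R$ be the homogeneous ideal of those elements which are divisible by $Z^k$, with $J_k=R$ for $k\leq0$. We have just shown that $F_k\in J_k$. Conversely, if $F\in J_k$, then $F/Z^k$ is polynomial in the momenta, and it is conserved by continuity. Hence

$$\mathcal K=\bigoplus_{k\in\mathbb Z}J_k\,Z^{-k}. \tag{2.11}$$

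The ideals can be read off from (2.7). Assign the weights

$$\mathrm{wt}(p)=0,\qquad \mathrm{wt}(y)=\mathrm{wt}(\mu)=1,\qquad \mathrm{wt}(\nu)=2. \tag{2.12}$$

Then $F\in J_k$ if and only if, for every $u$, its expansion in the coordinates (2.6) contains only monomials of weight at least $k$.

In particular, $J\equiv J_1$ consists of the polynomials vanishing on the set $S\subset W$ of points

$$s(u,p):\qquad q(u)=0,\quad q'(u)=p,\quad H=p^2,\quad C=up^2. \tag{2.13}$$

The slice $H=1$ of $S$ is the front $\Lambda$, with $u=C$. The whole of $S$ is the cone over this slice under $(q,H,C)\to(tq,t^2H,t^2C)$. We write $\bar S$ and $\bar\Lambda$ for the complex Zariski closures. They have the same codimension,

$$c=2n+2-\dim\bar S=2n+1-\dim\bar\Lambda,\qquad 0\leq c\leq n+1. \tag{2.14}$$

We call the wave *algebraic* in the extreme case $c=n+1$, in which $\bar\Lambda$ has the same dimension as $\Lambda$.

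### 2.4 Orders of Vanishing and Symbolic Powers

For analytic $A$, which we assume in this subsection, all the $J_k$ can be recovered from $J$. The argument applies equally to real and to complex-valued charges.

Polynomials in $p$ with coefficients analytic in $u$ form an integral domain. Let $\mathbb F$ be its field of fractions. Evaluation at $s(u,p)$ embeds $R/J$ in $\mathbb F$, so $J$ is prime. Expansion in powers of $Z$ embeds the localisation $R_J$ in $\mathbb F[x,p_u,v][[Z]]$, and we write $\mathrm{ord}$ for the lowest power of $Z$ that occurs.

The local ring $R_J$ is regular of dimension $c$. By the Jacobian criterion, $h_1,\dots,h_c\in J$ generate its maximal ideal exactly when their differentials are linearly independent modulo $J$ [18]. Choose such generators. They vanish at $y=\mu=\nu=0$ for all $p$, so at $s(u,p)$ we have

$$dh_i=\partial_yh_i\cdot dy+\partial_\mu h_i\,d\mu+\partial_\nu h_i\,d\nu .$$

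Here the differentials are taken on $W$, with $u$ held fixed in (2.6). On the other hand, (2.7) gives

$$h_i=Z\,(\partial_yh_i\cdot x+2\,\partial_\mu h_i\;p_u)+O(Z^2). \tag{2.15}$$

The $c$ linear forms in $(x,p_u)$ appearing here are therefore independent over $\mathbb F$, unless $d\nu$ lies in the span of the $dh_i$.

We claim that this exception occurs precisely for algebraic waves. At $s(u,p)$ one has $d\nu=u\,dH-dC-p\cdot dy$ and $p\cdot dy=\omega(q,dq)$. Thus

$$H\,d\nu=\theta,\qquad \theta\equiv C\,dH-H\,dC-H\,\omega(q,dq). \tag{2.16}$$

Suppose first that $d\nu$ is in the span. The form $\theta\wedge dh_1\wedge\dots\wedge dh_c$ has polynomial coefficients and vanishes on $S$, so it vanishes on $\bar S$. Hence $\theta$ restricts to zero on a dense open part of $\bar S$. In terms of $U=C/H$ and $b=q/\sqrt H$,

$$\theta=-H^2\big(dU+\omega(b,db)\big).$$

The expression in brackets is a contact form in $2n+1$ dimensions, whose integral manifolds have dimension at most $n$. It follows that $\dim\bar S\leq n+1$, so the wave is algebraic.

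Suppose conversely that $c=n+1$. Then the $dh_i$ span the annihilator of the $n+1$ independent vectors $\partial s/\partial p_j$ and $\partial s/\partial u$. The form $d\nu$ clearly kills the first $n$ of these. On the last one $dH=0$, $dC=p^2$ and $dy=-p$, so $d\nu$ kills it too. This proves the claim.

For a non-algebraic wave, then, every $h_i$ has order one, and the leading coefficients are algebraically independent over $\mathbb F$.

For an algebraic wave, $\theta$ is a combination of the $dh_i$ over $\mathbb F$, and hence over the fraction field of $R/J$. Clearing denominators, we find $h\in J$ with $dh=g\,\theta$ modulo $J$, where $g\notin J$. We choose the generators so that $h_{n+1}=h$. Then $dh_1,\dots,dh_n,d\nu$ are independent, so $h_1,\dots,h_n$ have independent leading forms (2.15), while

$$h_{n+1}=Z^2\,(2gH\,v+\text{terms independent of }v)+O(Z^3).$$

Again the leading coefficients are algebraically independent over $\mathbb F$.

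In either case, let $\mathfrak a_k\subset R_J$ be the ideal generated by the monomials in the $h_i$ of order at least $k$. All its elements have order at least $k$. By Krull's intersection theorem, a non-zero $F$ lies in $\mathfrak a_j\setminus\mathfrak a_{j+1}$ for some $j$. Modulo $\mathfrak a_{j+1}$ it is a combination of monomials of order $j$, whose coefficients do not all lie in $JR_J$. By algebraic independence, its coefficient of $Z^j$ is non-zero. Thus $\mathrm{ord}\,F=j$, and

$$J_k=R\cap\mathfrak a_k. \tag{2.17}$$

For a non-algebraic wave the right hand side is the *symbolic power* $J^{(k)}=R\cap J^kR_J$. By the Zariski–Nagata theorem [18], it consists of the polynomials whose derivatives of order less than $k$ all vanish on $\bar S$.

### 2.5 All Killing Tensors of All Plane Waves

We have established the following result.

**(A)** *For any smooth profile, the Killing tensors of rank $r$ are spanned by the functions $F/Z^k$, where $F\in J_k$ has degree $r+k$ and $J_k$ is determined by the weights (2.12). If the profile is analytic and the wave is not algebraic, then $\mathcal K$ is the extended symbolic Rees algebra*

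$$\mathcal K=\bigoplus_{k\in\mathbb Z}J^{(k)}Z^{-k}. \tag{2.18}$$

*For an analytic algebraic wave, $J^{(k)}$ is replaced by (2.17), in which $h_{n+1}$ counts twice.*

Since $J_k\subset J$ for $k\geq1$, there are non-universal charges exactly when $J\neq0$. A non-zero homogeneous $F\in J$ gives the non-trivial equation $F(b,1,u)=0$ for $\Lambda$. Conversely, let $P(u,b)\neq0$ vanish on $\Lambda$. Since $\Lambda$ is invariant under $b\to-b$, we may take $P$ to be even or odd in $b$. For large $N$ of the same parity,

$$K=Z^{-1}H^{N/2}\,P\big(C/H,\;q/\sqrt H\big) \tag{2.19}$$

is then a non-universal Killing tensor. This gives the classification announced in the Introduction.

**(B)** *A plane wave has a non-universal Killing tensor of some rank if and only if its front lies on an algebraic hypersurface.*

The condition is a real restriction: it fails for a residual set of smooth profiles (Appendix A.3). By (2.8) and (2.9), the front of an HPW lies on the quadric $E(b)=1$ or $E(b)=u$. Conversely, suppose that $\Lambda$ lies on $E(b)=a_0u+b_0$, with $E$ quadratic and $(a_0,b_0)\neq0$. Then $(a_0C+b_0H-E)/2Z$ is a Killing vector with $u$-component $a_0u+b_0$. So the waves classified in [1] appear in (B) at degree two.

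For $d=3$ all the waves in (B) can be constructed directly. Let $b_1,b_2$ be solutions with $b_1b_2'-b_2b_1'=1$. In the coordinates $Q(b_1),Q(b_2)$ the front consists of the points $(u,\pm(b_1(u),b_2(u)))$. The condition is therefore that $u,b_1,b_2$ be algebraically dependent. To obtain every such wave, choose an algebraic surface in $\mathbb R^3$ and a curve on it, parametrised by $u$, along which $du=b_1db_2-b_2db_1$. The profile is then

$$A=b_1''b_2'-b_2''b_1'.$$

## 3 Hidden Symmetries of Homogeneous Plane Waves

### 3.1 Exponents and Resonances

The extra isometry of an HPW acts on $V$ by a one-parameter group $e^{\tau L}$ of symplectic maps. For the regular and singular families, respectively,

$$(e^{\tau L}b)(u)=e^{\tau f}b(u-\tau),\qquad Lb=fb-b', \tag{3.1}$$

$$(e^{\tau L}b)(u)=e^{\tau/2}e^{\tau f}b(e^{-\tau}u),\qquad Lb=(f+\tfrac12)b-ub'. \tag{3.2}$$

Comparison with (2.8) and (2.9) shows that $E(b)=\omega(Lb,b)$ in both cases.

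The substitution $b=e^{uf}w(u)$, respectively $b=u^{1/2}e^{f\log u}w(\log u)$, gives the oscillator equation constant coefficients and turns $L$ into $w\to-w'$. The eigenvalues $\pm\lambda_1,\dots,\pm\lambda_n$ of $L$, which we call the *exponents*, are therefore the roots of

$$\det\big((\lambda+f)^2-A_0\big)=0,\quad\text{respectively}\quad\det\big((\lambda+f)^2-A_0-\tfrac14\big)=0. \tag{3.3}$$

We define the *number of resonances* by

$$\rho=\begin{cases}n-\dim_{\mathbb Q}\langle\lambda_1,\dots,\lambda_n\rangle&\text{(regular family)},\\[2pt] n+1-\dim_{\mathbb Q}\langle1,\lambda_1,\dots,\lambda_n\rangle-\delta&\text{(singular family)},\end{cases} \tag{3.4}$$

where $\delta=0$ if $L$ is diagonalisable over $\mathbb C$ and $\delta=1$ otherwise.

### 3.2 Counting the Equations of the Front

Put $u_0=0$ for the regular family and $u_0=1$ for the singular family. The front is swept out from its slice $u=u_0$ by the maps

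$$(u,b)\to(u+\tau,\,e^{\tau L}b),\quad\text{respectively}\quad(u,b)\to(e^\tau u,\,e^{\tau/2}e^{\tau L}b). \tag{3.5}$$

Let $\mathcal G$ be the complex Zariski closure of this group.

We use Chevalley's description of such closures [19, §7.3]. Let $Y=Y_s+Y_{\rm nil}$ be the Jordan decomposition of a matrix. For a $\mathbb Q$-linear map $\varphi:\mathbb C\to\mathbb C$, let $\varphi(Y_s)$ be obtained by applying $\varphi$ to the eigenvalues of $Y_s$. Then the Lie algebra of the closure of $\{e^{\tau Y}\}$ is spanned by $Y_{\rm nil}$ and the $\varphi(Y_s)$.

In (3.5) the translation of $u$ belongs to the nilpotent part, while the scaling of $u$ contributes an eigenvalue $1$. The subgroup of $\mathcal G$ which fixes $u_0$ thus acts on $V_{\mathbb C}$ with Lie algebra

$$\mathfrak g=\{\varphi(L_s)\},\quad\text{respectively}\quad\mathfrak g=\{\varphi(L_s):\varphi(1)=0\}\oplus\mathbb C L_{\rm nil}. \tag{3.6}$$

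In both cases $\dim\mathfrak g=n-\rho$. The algebra $\mathfrak g$ is abelian, preserves $\omega$ and commutes with $L$. Hence the corresponding connected group $G$ preserves $E$.

Let $V_u\subset V_{\mathbb C}$ be the Lagrangian subspace of solutions vanishing at $u$. The slice $u=u_0$ of $\Lambda$ is Zariski dense in $\Sigma=V_{u_0}\cap\{E=1\}$. So $\bar\Lambda$ is the closure of $\mathcal G\cdot(\{u_0\}\times\Sigma)$, a set which fibres over the one-dimensional orbit of $u_0$. Since the cone over $G\Sigma\subset\{E=1\}$ is dense in $GV_{u_0}$,

$$\dim\bar\Lambda=1+\dim G\Sigma=\dim GV_{u_0}.$$

The last dimension is the maximal rank of the map $G\times V_{u_0}\to V_{\mathbb C}$. Therefore

$$\dim\bar\Lambda=n+\dim\mathfrak g-\sigma,\qquad\sigma=\min_{b\in V_{u_0}}\dim\mathfrak g_b,\qquad\mathfrak g_b=\{\xi\in\mathfrak g:\xi b\in V_{u_0}\}. \tag{3.7}$$

We show in Appendix A.2 that $\sigma$ is the dimension of the subalgebra of $\mathfrak g$ which preserves the whole of $V_{u_0}$.

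An element $\xi$ of this subalgebra commutes with $L$, so it preserves every $V_u$. This means that $(\xi b)(u)=\Omega(u)b(u)$ for some matrix $\Omega(u)$. Since $\xi b$ is a solution,

$$2\Omega'b'+(\Omega''+[\Omega,A])\,b=0$$

for all $b$. Thus $\Omega$ is constant and commutes with $A(u)$, and it is antisymmetric because $\xi$ preserves $\omega$. Its real and imaginary parts are rotations or zero. Combining (2.14) and (3.7), we arrive at

$$c=1+\rho+\sigma, \tag{3.8}$$

where $\sigma=0$ whenever the wave has no rotations.

### 3.3 The Algebra of Killing Tensors of a Homogeneous Plane Wave

Let $\varepsilon=2ZX$ denote the element $H-E$, respectively $C-E$, of $J$. Then $R=R'[\varepsilon]$, where $R'=\mathbb R[q,C]$ for the regular family and $R'=\mathbb R[q,H]$ for the singular family. The ideal $J$ is generated by $\varepsilon$ and by the prime ideal $J'=J\cap R'$, which has codimension $c-1$. The universal charges and $X$ together generate the polynomial ring

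$$\mathcal K_0=R'[Z,X].$$

If $c=1$, the wave is not algebraic and $J^{(k)}=(\varepsilon^k)$, so $\mathcal K=\mathcal K_0$.

If $c>1$, any non-zero $F\in J'$ gives a charge $F/Z$. This charge is not in $\mathcal K_0$, because $Z$ does not divide $F$ in that polynomial ring. A rotation supplies such an $F$, so by (3.8) the case $c=1$ occurs exactly when there are no resonances and no rotations.

For a non-flat HPW without rotations, the Killing vectors are spanned by $Z$, the $Q(b)$ and $X$ ([1]; see also [4, §3]). An element of $\mathcal K\setminus\mathcal K_0$ of least rank then has rank at least two, and it is irreducible.

Finally, suppose that $c=2$ and $n\geq2$, so that the wave is not algebraic. Then $J'$ is principal, and any irreducible polynomial $F\in J'$ generates it. The ideal $J=(\varepsilon,F)$ is generated by a regular sequence, so its symbolic and ordinary powers agree. By (2.18),

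$$\mathcal K=\mathcal K_0[F/Z]. \tag{3.9}$$

All Killing tensors of rank less than $\deg F-1$ then lie in $\mathcal K_0$, so $F/Z$ is irreducible. We summarise these conclusions as follows.

**(C)** *An HPW has $\mathcal K=\mathcal K_0$ if and only if $\rho=0$ and there are no rotations. A non-flat HPW without rotations has a Killing tensor which is not a polynomial in its Killing vectors, $H$ and $C$ if and only if $\rho>0$. If there are no rotations, $n\geq2$ and $\rho=1$, then $\mathcal K$ is obtained from $\mathcal K_0$ by adjoining the single irreducible Killing tensor $F/Z$, where $F$ is any irreducible polynomial in $R'$ that vanishes on $S$.*

## 4 Vacuum Metrics and Killing Tensors of Arbitrarily High Rank

### 4.1 Preliminary Remarks

The metric (1.1) is Ricci-flat when $A$ is traceless. Apart from section 4.3, our examples have $f=0$ and non-zero exponents, with

$$A=\mathrm{diag}(\lambda_j^2)\qquad\text{or}\qquad A=u^{-2}\,\mathrm{diag}(\lambda_j^2-\tfrac14). \tag{4.1}$$

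Then $L$ is diagonalisable, and there are no rotations if the $\lambda_j^2$ are distinct. The solutions in the $j$-th direction are $e^{\pm\lambda_ju}$ or $u^{1/2\pm\lambda_j}$. We write $Q_j^\pm$ for their charges (2.4), which are complex if $\lambda_j$ is imaginary. One finds $E=\sum_jQ_j^+Q_j^-$, and on $S$

$$Q_j^\pm=e^{\pm\lambda_ju}p_j\qquad\text{or}\qquad Q_j^\pm=u^{1/2\pm\lambda_j}p_j. \tag{4.2}$$

### 4.2 Four-Dimensional Vacuum Metrics with Killing Tensors of Any Rank

Consider the singular vacuum HPWs

$$ds^2=2\,du\,dv+a\,(x_1^2-x_2^2)\frac{du^2}{u^2}+dx_1^2+dx_2^2, \tag{4.3}$$

for which $\lambda_1^2=\frac14+a$ and $\lambda_2^2=\frac14-a$. Fix an integer $r\geq2$.

For even $r$ we choose

$$a=\frac{r^2-1}{4(r^2+1)},\qquad\lambda_1=r\lambda_2,\qquad\lambda_2=\frac1{\sqrt{2(r^2+1)}}. \tag{4.4}$$

Since $2(r^2+1)\equiv2\pmod4$, the exponent $\lambda_2$ is irrational, and $\rho=1$. By (4.2), the polynomial

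$$F=Q_1^+(Q_2^-)^r-Q_1^-(Q_2^+)^r \tag{4.5}$$

vanishes on $S$. It is linear in $Q_1^+$ with coprime coefficients, and hence irreducible.

For odd $r$ we choose

$$a=\frac{r(r-2)}{4(r-1)^2},\qquad\lambda_1=\frac{\sqrt{2(r-1)^2-1}}{2(r-1)},\qquad\lambda_2=\frac1{2(r-1)}. \tag{4.6}$$

Now $2(r-1)^2-1\equiv3\pmod4$, so $\lambda_1$ is irrational and again $\rho=1$. On $S$ we have $E=uH$, and therefore

$$F=H\,(Q_2^+)^{r-1}-E\,(Q_2^-)^{r-1} \tag{4.7}$$

vanishes there. It is linear in $H$ with coprime coefficients, and hence irreducible.

Both polynomials have degree $r+1$, so (C) gives the following.

**(D)** *For every $r\geq2$, the vacuum metric (4.3), with $a$ given by (4.4) or (4.6), has an irreducible Killing tensor of rank $r$. This tensor, the metric and the six Killing vectors generate all its Killing tensors.*

The case $r=2$, $a=3/20$ belongs to a family found in [8]. For $r=3$ we have $a=3/16$. Replacing $E$ by $C$ in (4.7) changes $F/Z$ only by a product of Killing vectors, and leads to the compact expression

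$$K=\sqrt u\left[(2vZ+x\cdot p)\Big(p_2-\frac{Zx_2}{4u}\Big)^2-H\,x_2\Big(p_2-\frac{Zx_2}{2u}\Big)\right]. \tag{4.8}$$

This can be checked directly from (2.2). Each of the two terms, including the factor $\sqrt u$, changes at the rate $H\sqrt u\,(p_2-Zx_2/4u)^2$.

### 4.3 The Hidden Symmetry of the anti-Mach Metric

The anti-Mach metric [9] is the geodesically complete vacuum wave (1.2) with

$$f=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad A_0=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.$$

It has no rotations. Equation (3.3) reads $\lambda^2(\lambda^2+2)=0$, so $\rho=1$, and by (C) there is exactly one new generator.

To find it, put $b=e^{uf}w$. The oscillator equation becomes $w_1''+2w_2'=2w_1$ and $w_2''=2w_1'$, with the solutions

$$(0,1),\qquad(1,u),\qquad(\cos\sqrt2u,\ \sqrt2\sin\sqrt2u),\qquad(-\sin\sqrt2u,\ \sqrt2\cos\sqrt2u).$$

Call their charges $Q_1,\dots,Q_4$. With $\pi=e^{-uf}p$, we have on $S$

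$$Q_1=\pi_2,\qquad Q_2=\pi_1+u\pi_2,\qquad Q_3^2+Q_4^2=\pi_1^2+2\pi_2^2.$$

Set $T=Q_3^2+Q_4^2-Q_1^2$. On $S$ this satisfies $C=uT$ and $(Q_2-uQ_1)^2=T-Q_1^2$. Eliminating $u$ gives an element of $J'$ of degree six,

$$F=(TQ_2-CQ_1)^2-T^2(T-Q_1^2). \tag{4.9}$$

Regard $F$ as a quadratic polynomial in $C$. Its coefficients are coprime, since the leading one is $Q_1^2$ and $Q_1$ does not divide the constant term. Its discriminant is $4Q_1^2T^2(Q_3^2+Q_4^2-2Q_1^2)$, which is not a square. Thus $F$ is irreducible, and we conclude:

**(E)** *The Killing tensors of the anti-Mach metric are generated by its six Killing vectors, the Koutras tensor, and the irreducible rank five tensor $F/Z$ defined by (4.9).*

### 4.4 Plane Waves with Infinitely Many Irreducible Killing Tensors

With two resonances, $J$ need not be generated by a regular sequence, and its symbolic powers can be much larger than its ordinary powers.

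We use the following known result. Let $a_1,a_2,a_3$ be pairwise coprime positive integers, and let $\mathfrak c\subset\mathbb C[z_1,z_2,z_3]$ be the ideal of the curve $z_j=t^{a_j}$. The algebra

$$\mathcal R=\bigoplus_{k\in\mathbb Z}\mathfrak c^{(k)}Z^{-k} \tag{4.10}$$

is the Cox ring of the weighted projective plane $\mathbb P(a_1,a_2,a_3)$ blown up at $[1:1:1]$ (see [20]). It is not finitely generated for $(a_1,a_2,a_3)=(25,29,72)$ [15], nor for $(7,15,26)$ [16]. We work with the second triple.

Let $n\geq3$, and take either of the profiles (4.1) with

$$(\lambda_1,\lambda_2,\lambda_3)=(7\lambda,\,15\lambda,\,26\lambda). \tag{4.11}$$

We require $\lambda,\lambda_4,\dots,\lambda_n$ to be linearly independent over $\mathbb Q$. In the singular family we require this of $1,\lambda,\lambda_4,\dots,\lambda_n$. Then $\rho=2$ and there are no rotations, so $c=3$. Since $3<n+1$, the wave is not algebraic and (2.18) applies.

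As coordinates on $W_{\mathbb C}$ we use the $Q_j^\pm$, $\varepsilon$, and the remaining generator of $R'$. Consider the set of points with

$$\varepsilon=0,\qquad Q_j^+=t^{a_j}Q_j^-\quad(j=1,2,3)\quad\text{for some }t\in\mathbb C. \tag{4.12}$$

By (4.2) it contains $S$, with $t=e^{2\lambda u}$ or $t=u^{2\lambda}$. Its closure is irreducible of codimension three, and must therefore equal $\bar S$.

Now define a homomorphism $R\otimes\mathbb C\to\mathbb C[z_1,z_2,z_3]$ by setting $Q_j^+=z_j$ and $Q_j^-=1$ for $j\leq3$, and all other coordinates to zero. This is restriction to an affine subspace, in which the monomial curve lies inside $\bar S$. A polynomial vanishing to order $k$ on $\bar S$ therefore restricts to one vanishing to order $k$ on the curve. So $J^{(k)}\otimes\mathbb C$ is mapped into $\mathfrak c^{(k)}$.

It is in fact mapped onto $\mathfrak c^{(k)}$. Given $P\in\mathfrak c^{(k)}$, the expression

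$$(Q_1^-Q_2^-Q_3^-)^N\,P\big(Q_1^+/Q_1^-,\ Q_2^+/Q_2^-,\ Q_3^+/Q_3^-\big)$$

is a polynomial for large $N$, and it restricts to $P$. It vanishes to order $k$ at the points (4.12) with $Q_1^-Q_2^-Q_3^-\neq0$. These points are dense in $\bar S$, so it belongs to $J^{(k)}\otimes\mathbb C$.

We thus have a surjective homomorphism of algebras $\mathcal K\otimes\mathbb C\to\mathcal R$. Consequently $\mathcal K$ is not finitely generated. Since it is finite-dimensional in each rank, there must be irreducible Killing tensors in infinitely many ranks.

It remains to choose the parameters. In the regular family, any suitably independent imaginary exponents give a Cahen–Wallach space. In the singular family, the vacuum condition is

$$950\,\lambda^2+\lambda_4^2+\dots+\lambda_n^2=n/4.$$

For $n=3$ this gives $\lambda^2=3/3800$, and $\lambda$ is irrational as required. For $n\geq4$ it defines a real ellipsoid, which is not covered by the countably many excluded hyperplanes. We have proved the following.

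**(F)** *In every dimension $d\geq5$ there are Cahen–Wallach spaces, and vacuum HPWs, whose algebra of Killing tensors is not finitely generated. Each has irreducible Killing tensors of arbitrarily high rank. In five dimensions one may take, respectively,*

$$A=-\mathrm{diag}(49,\,225,\,676),\qquad A=\frac1{3800\,u^2}\,\mathrm{diag}(-803,\,-275,\,1078).$$

For $d\geq6$ a single such metric can be both symmetric and Ricci-flat. Take $\lambda=i$ in the regular family, with rationally independent real $\lambda_4,\dots,\lambda_n$ whose squares sum to $950$.

Among Cahen–Wallach spaces, for which $A$ is constant and invertible, the bound $d\geq5$ is sharp. For these spaces $L$ lies in $\mathfrak g$ and does not preserve $V_{u_0}$, so (3.7) gives $c\leq n$. If $n\leq2$, section 3.3 then shows that $\mathcal K$ is finitely generated.

## 5 Concluding Comments

We have solved the Killing tensor equations of a plane wave at all ranks. Every non-universal charge comes from a polynomial equation satisfied by the front. The equation responsible for homogeneity is a quadric, and resonances among the exponents produce further equations. A single resonance suffices for irreducible Killing tensors of any rank in four-dimensional vacuum gravity, and two can already destroy finite generation.

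Several questions remain open. We have turned criterion (B) into a construction of all the profiles only for $d=3$. For HPWs with rotations, (A) and (3.8) still hold, but we have not decided in general when the rotations account for all additional generators. We also do not know whether finite generation can fail for a four-dimensional HPW. By section 3.3 such a wave would have to be algebraic, so the metrics (4.3) with two rational exponents are natural candidates.

Finally, the charge $X$ was used in [1] to organise the lightcone quantisation. It would be interesting to know whether charges such as (4.8) and the rank five charge of the anti-Mach metric survive quantisation, and whether they extend to the string models of [2].

## A Three Auxiliary Arguments

### A.1 Polynomial Dependence on $v$ and $x$

The dilations $(v,x)\to(e^{2\tau}v,e^\tau x)$ multiply the metric by a constant. They therefore act on the finite-dimensional space of Killing tensors of rank $r$. The components of all these tensors at $u=u_0$ thus span a finite-dimensional space of smooth functions of $(v,x)$, which is invariant under $D=2v\partial_v+x\cdot\partial_x$. So there is a non-zero polynomial $\chi$ with $\chi(D)\phi=0$ for every component $\phi$.

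Monomials in $(v,x)$ are eigenfunctions of $D$, and only finitely many of them have an eigenvalue which is a root of $\chi$. Hence the Taylor series of $\phi$ at the origin is a polynomial $P$, and $\chi(D)P=0$.

For fixed $(v,x)$, the function $\tau\mapsto(\phi-P)(e^{2\tau}v,e^\tau x)$ solves a linear differential equation with constant coefficients. It decays faster than any exponential as $\tau\to-\infty$, so it is zero. Thus $\phi=P$.

### A.2 The Subalgebras $\mathfrak g_b$

The argument is modelled on the familiar one for Gauss maps of subvarieties of tori. Define the moment map

$$\psi:V_{u_0}\to\mathfrak g^*,\qquad\psi(b)(\xi)=\tfrac12\,\omega(\xi b,b).$$

Its differential is $d\psi_b(e)(\xi)=\omega(\xi b,e)$. Since $V_{u_0}$ is Lagrangian, the annihilator of the image of $d\psi_b$ is $\mathfrak g_b$.

Let $O\subset V_{u_0}$ be the open set on which $\dim\mathfrak g_b=\sigma$. Near a point $b\in O$, the map $\psi$ is a submersion onto a submanifold whose conormal space at $\psi(b)$ is $\mathfrak g_b$. Hence $\mathfrak g_{\tilde b}=\mathfrak g_b$ for all nearby $\tilde b$ in the same fibre.

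Take $\xi\in\mathfrak g_b$. At such points $\xi\tilde b\in V_{u_0}$. Moreover

$$d\psi_{\tilde b}(\xi\tilde b)(\eta)=\omega(\eta\tilde b,\xi\tilde b)=0\qquad\text{for all }\eta\in\mathfrak g,$$

because $\xi$ and $\eta$ commute and preserve $\omega$. So the linear vector field $\xi$ is tangent to the fibre. It follows that $e^{t\xi}b\in V_{u_0}$ for small $t$, and hence that $\xi^jb\in V_{u_0}$ for all $j\geq0$.

Thus $\mathfrak g_b$ contains every element of $\mathfrak g$ which is a polynomial in $\xi$. By (3.6), these include $\xi_s$, $\xi_{\rm nil}$ and all the $\varphi(\xi_s)$. Write $\xi_s=\sum_i\alpha_i\xi_i$, where the numbers $\alpha_i$ are independent over $\mathbb Q$ and the $\xi_i$ are rational diagonal matrices in a fixed eigenbasis of $L_s$. Each $\xi_i$ is of the form $\varphi(\xi_s)$. Therefore $\mathfrak g_b$ is spanned by rational diagonal matrices and possibly $L_{\rm nil}$.

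Only countably many subspaces $\mathfrak h$ can thus occur as $\mathfrak g_b$ with $b\in O$. For each of them, the condition $\mathfrak hb\subset V_{u_0}$ defines a linear subspace of $V_{u_0}$. Countably many proper subspaces cannot cover $O$, so one such $\mathfrak h$, of dimension $\sigma$, preserves all of $V_{u_0}$. The subalgebra preserving $V_{u_0}$ is contained in every $\mathfrak g_b$, so it equals this $\mathfrak h$.

### A.3 Generic Profiles

Identify $V$ with $\mathbb R^{2n}$ by the initial data at $u_0$, and give the space of profiles its usual $C^\infty$ Fréchet topology. Let $\mathcal U_N$ be the set of profiles for which no non-zero polynomial of degree at most $N$ vanishes on $\Lambda$. This set is open, since finitely many points of $\Lambda$ witness the condition. By Baire's theorem it suffices to show that it is dense.

Suppose that points $(u_i,b_i)\in\Lambda$ have been chosen with $u_0<u_1<\dots<u_j$, and that some $P\neq0$ of degree at most $N$ vanishes at all of them. Choose $(u_{j+1},b)\in\Lambda$ with $u_{j+1}>u_j$ and $P(u_{j+1},\cdot)\not\equiv0$. Then choose a solution $\tilde b$ close to $b$ with $P(u_{j+1},\tilde b)\neq0$.

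On a compact subinterval of $(u_j,u_{j+1})$ where $b\neq0$, use a fixed cutoff function to interpolate from $\tilde b$ on the left to $b$ on the right. The resulting function $\beta$ satisfies $\beta''=A\beta+e$, where $e$ is small and supported in that subinterval. It becomes an exact solution if we add to $A$ the small symmetric matrix

$$\frac{e\beta^T+\beta e^T}{|\beta|^2}-\frac{(e\cdot\beta)\,\beta\beta^T}{|\beta|^4}.$$

The new front contains the earlier points as well as $(u_{j+1},\tilde b)$. The space of polynomials of degree at most $N$ vanishing at the chosen points has therefore become smaller. After finitely many arbitrarily small perturbations it is zero, and the profile lies in $\mathcal U_N$.

## References

[1] M. Blau, M. O'Loughlin, *Homogeneous plane waves*, Nucl. Phys. B654 (2003) 135, hep-th/0212135.

[2] M. Blau, M. O'Loughlin, G. Papadopoulos, A. A. Tseytlin, *Solvable models of strings in homogeneous plane wave backgrounds*, Nucl. Phys. B673 (2003) 57.

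[3] W. Globke, T. Leistner, *Locally homogeneous pp-waves*, arXiv:1410.3572.

[4] T. Leistner, L. Mehidi, A. Zeghib, *Locally conformally homogeneous Lorentzian spaces*, arXiv:2602.02723.

[5] A. J. Keane, B. O. J. Tupper, *Killing tensors in pp-wave spacetimes*, arXiv:1011.6401.

[6] A. Koutras, *Killing tensors from conformal Killing vectors*, Class. Quantum Grav. 9 (1992) 1573.

[7] B. Kruglikov, W. Steneker, *Killing tensors in Koutras–McIntosh spacetimes*, arXiv:2207.03474.

[8] J. Gregorovič, L. Zalabová, *Irreducible Killing and conformal Killing tensors on homogeneous plane waves*, arXiv:2505.07368.

[9] I. Ozsváth, E. Schücking, *An anti-Mach metric*, in *Recent Developments in General Relativity*, Pergamon (1962).

[10] G. W. Gibbons, T. Houri, D. Kubizňák, C. M. Warnick, *Some spacetimes with higher rank Killing–Stäckel tensors*, arXiv:1103.5366.

[11] M. Cariglia, A. Galajinsky, *Ricci-flat spacetimes admitting higher rank Killing tensors*, arXiv:1503.02162.

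[12] V. Matveev, A. K. Nguyen, Y. Nikolayevsky, *Killing tensor fields on symmetric spaces*, arXiv:2612.30047.

[13] *Killing tensors and moment-image normalization for classical and exceptional symmetric spaces*, arXiv:2612.11397.

[14] J. M. Jauch, E. L. Hill, *On the problem of degeneracy in quantum mechanics*, Phys. Rev. 57 (1940) 641.

[15] S. Goto, K. Nishida, K. Watanabe, *Non-Cohen–Macaulay symbolic blow-ups for space monomial curves and counterexamples to Cowsik's question*, Proc. Amer. Math. Soc. 120 (1994) 383.

[16] J. L. González, K. Karu, *Some non-finitely generated Cox rings*, Compos. Math. 152 (2016) 984, arXiv:1407.6344.

[17] G. Thompson, *Killing tensors in spaces of constant curvature*, J. Math. Phys. 27 (1986) 2693.

[18] D. Eisenbud, *Commutative Algebra with a View Toward Algebraic Geometry*, Springer (1995), §3.9 and Chapter 16.

[19] A. Borel, *Linear Algebraic Groups*, 2nd edition, Springer (1991).

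[20] S. D. Cutkosky, *Symbolic algebras of monomial primes*, J. reine angew. Math. 416 (1991) 71.
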